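\documentclass[reqno, 12pt]{amsart}
\usepackage{amssymb}
\usepackage[colorlinks=true, citecolor=blue, linkcolor=blue]{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\DeclareMathOperator{\Scal}{Scal}
\DeclareMathOperator{\Ric}{Ric}
\DeclareMathOperator{\conj}{conj}
\DeclareMathOperator{\Vol}{Vol}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\dive}{div}
\DeclareMathOperator{\Av}{Av}

\begin{document}
\title[Conjugate radius by averaging]{The conjugate radius of open three-manifolds by averaging}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Ge and Li showed, using $\mu$-bubbles, that a complete noncompact three-manifold with scalar curvature at least $6$ has conjugate radius at most $2\pi/3$. We give a short proof that uses only the index form, the Bochner formula and the heat semigroup. It yields the smaller constant $\pi\sqrt{5/12}$.
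\end{abstract}
\maketitle

\section{Introduction}

By averaging the index form over the unit tangent bundle, Green \cite{Green} showed that a closed $n$-manifold whose scalar curvature has mean at least $n(n-1)$ satisfies
\begin{equation*}
	\conj(M,g)\le\pi .
\end{equation*}
Shen \cite{Shen} conjectured that the inequality is strict on every complete noncompact manifold with $\Scal_g\ge n(n-1)$. Gromov \cite{Gromov} predicts the bound $\pi\sqrt{(n-2)/n}$, which is the value on the round cylinder.

On noncompact manifolds, Green's bound has been obtained under additional hypotheses: nonnegative Ricci curvature (Zhu \cite{Zhu}), finite volume with integrable negative Ricci curvature (Kwong \cite{Kwong}), or vanishing bottom of the spectrum (Ge and Zhang \cite{GeZhang}). C.~Li \cite{CLi} recently reached Gromov's constant when $\Ric\ge0$. In dimension three, with no hypothesis beyond $\Scal_g\ge6$, Richard \cite{Richard} bounded the injectivity radius by $2\pi/3$. Ge and Li \cite{GeLi} then proved the same bound for the conjugate radius, which settles Shen's conjecture in that dimension. Their proof constructs distant $\mu$-bubbles, applies the Schoen--Yau inradius estimate to their lifts under the exponential map, and ends with a homological contradiction. R.~Li \cite{RLi} extended that method to bi-Ricci curvature in dimensions three to five.

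Here the conjugate radius $\conj(M,g)\in[0,\infty]$ is the infimum of the lengths of geodesic segments whose endpoints are conjugate along the segment. We prove the theorem of Ge and Li in the following slightly stronger form.

\begin{theorem}\label{thm:main}
Suppose that $(M^3,g)$ is a smooth Riemannian manifold without boundary which is complete, connected and noncompact, and that $\Scal_g\ge6$. Then
\begin{equation*}
	\conj(M,g)\le\pi\sqrt{\frac5{12}}<\frac{2\pi}3 .
\end{equation*}
\end{theorem}

The proof needs no minimal surfaces, geometric measure theory or homology. Its constant is about $2.028$, against $2\pi/3\approx2.094$. It does not reach the conjectured value $\pi/\sqrt3\approx1.814$.

We apply Green's averaging to the cross product $\gamma'\times\nabla u$, where $u$ is a function on $M$. If the conjugate radius is too large, this gives an integral bound for the Hessian of $u$ in which curvature no longer appears. For positive $u$, the bound makes one explicit quantity monotone along the heat flow. It follows that $M$ has finite volume and satisfies a Nash inequality, and this forces $M$ to be compact.

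The closest earlier arguments are those of Ge and Zhang \cite{GeZhang}, who insert a compactly supported weight into Green's average, and of C.~Li \cite{CLi}, who uses variations orthogonal to both $\gamma'$ and a gradient field, together with the Bochner formula and the heat flow. In \cite{CLi} the derivative of the variation is an error term, controlled by the assumption $\Ric\ge0$. The new point is that for $\gamma'\times\nabla u$ this term can be computed exactly, and the Bochner formula absorbs it with enough to spare that no Ricci assumption is needed. The integration by parts in Lemma~\ref{lem:positive} is a familiar device of Bakry--\'Emery theory; see \cite{BGL}. That inequalities of Sobolev type bound the diameter of a space of finite measure is known from Bakry and Ledoux \cite{BakryLedoux}. We prove the case we need by Moser's iteration \cite{Moser}.

\section{Proof}

We write $\Delta=\dive\nabla$ and $\|\cdot\|$ for the $L^2(M)$ norm. The curvature tensor is normalized so that $R(w,v,v,w)$ is the sectional curvature for an orthonormal pair $v,w$. For a smooth function $u$, let
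\begin{equation*}
	T=\nabla^2u-\tfrac13(\Delta u)g
\end{equation*}
be its trace-free Hessian.

Passing to the orientation cover preserves the hypotheses of Theorem~\ref{thm:main} and the conjugate radius. So we assume throughout that $(M^3,g)$ is complete, connected and oriented, that $\Scal_g\ge6$, and that there is a number $a$ with
\begin{equation*}
	\pi\sqrt{5/12}<a<\conj(M,g).
\end{equation*}
We must show that $M$ is compact. Set
\begin{equation*}
	k=\pi/a,\qquad c=12-5k^2>0 .
\end{equation*}

We use two standard facts, valid on every complete connected manifold; see \cite{Strichartz,Grigoryan}.
\begin{enumerate}
	\item[(A)] The Laplacian is self-adjoint on $\mathcal D=\{u\in L^2:\Delta u\in L^2\}$, and $C_c^\infty(M)$ is dense in $\mathcal D$ for the norm $\|u\|+\|\Delta u\|$. The form domain is $W^{1,2}(M)$, and $\|\nabla u\|^2=-\int_Mu\Delta u$ for $u\in\mathcal D$.
	\item[(B)] If $f\in W^{1,2}(M)$ is nonnegative and nonzero, then $u_t=e^{t\Delta}f$ is smooth and strictly positive for $t>0$. By the spectral theorem, $t\mapsto u_t$ is a differentiable curve in $\mathcal D$ with derivative $\Delta u_t$. It converges to $f$ in $W^{1,2}$ as $t\to0$, and in $L^2$ to the orthogonal projection of $f$ onto $\ker\Delta$ as $t\to\infty$.
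\end{enumerate}

\begin{lemma}\label{lem:hessian}
Every smooth $u\in\mathcal D$ satisfies
\begin{equation}\label{eq:hessian}
	c\|\nabla u\|^2+2\|T\|^2\le\tfrac73\|\Delta u\|^2 .
\end{equation}
\end{lemma}

\begin{proof}
First let $u\in C_c^\infty(M)$ and put $w=\nabla u$. For $v$ in the unit tangent bundle $SM$, define $V=v\times w$. Along a unit-speed geodesic $\gamma$, with $v=\gamma'$, this is a normal field with derivative
\begin{equation*}
	V'=v\times\nabla_vw=v\times Tv .
\end{equation*}
Since $a<\conj(M,g)$, the index form of $\sin(kt)V$ on $[0,a]$ is nonnegative:
\begin{multline*}
	0\le\int_0^a\Bigl(\sin^2(kt)\bigl(|V'|^2-R(V,v,v,V)\bigr)\\
	+k^2\cos^2(kt)|V|^2+k\sin(2kt)\langle V,V'\rangle\Bigr)\,dt .
\end{multline*}
Integrate over all initial vectors $\gamma'(0)\in SM$. The four expressions in $V$ are compactly supported functions on $SM$, evaluated at $\gamma'(t)$. The geodesic flow preserves the Liouville measure, so their integrals do not depend on $t$. On $[0,a]$, the functions $\sin^2(kt)$ and $\cos^2(kt)$ have the same integral and $\sin(2kt)$ has integral zero. Hence
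\begin{equation}\label{eq:green}
	\int_{SM}R(V,v,v,V)\le\int_{SM}\bigl(|V'|^2+k^2|V|^2\bigr).
\end{equation}

Let $\Av$ denote the mean over unit vectors $v\in T_xM$. For symmetric bilinear forms $A$ and $B$,
\begin{equation*}
	\Av A(v,v)=\frac{\tr A}3,\qquad
	\Av\bigl(A(v,v)B(v,v)\bigr)=\frac{\tr A\,\tr B+2\langle A,B\rangle}{15}.
\end{equation*}
Since $|V|^2=|w|^2-\langle w,v\rangle^2$ and $|V'|^2=|Tv|^2-T(v,v)^2$, we get
\begin{equation*}
	\Av|V|^2=\tfrac23|w|^2,\qquad
	\Av|V'|^2=\bigl(\tfrac13-\tfrac2{15}\bigr)|T|^2=\tfrac15|T|^2 .
\end{equation*}
The vectors $V$ and $w-\langle w,v\rangle v$ lie in the plane $v^\perp$, are orthogonal, and have equal length. Thus
\begin{equation*}
	R(V,v,v,V)=\bigl(|w|^2-\langle w,v\rangle^2\bigr)\Ric(v,v)-R(w,v,v,w),
\end{equation*}
and the mean of this expression is
\begin{multline*}
	\frac{\Scal_g|w|^2}3-\frac{\Scal_g|w|^2+2\Ric(w,w)}{15}-\frac{\Ric(w,w)}3\\
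	=\frac{4\Scal_g|w|^2-7\Ric(w,w)}{15}.
\end{multline*}
With $\Scal_g\ge6$, inequality \eqref{eq:green} therefore gives
\begin{equation*}
	(24-10k^2)\|\nabla u\|^2\le3\|T\|^2+7\int_M\Ric(\nabla u,\nabla u).
\end{equation*}
By the Bochner formula, the last integral equals
\begin{equation*}
	\|\Delta u\|^2-\|\nabla^2u\|^2=\tfrac23\|\Delta u\|^2-\|T\|^2 .
\end{equation*}
Substituting and dividing by $2$ gives \eqref{eq:hessian}.

For general $u$, choose $u_j\in C_c^\infty(M)$ converging to $u$ in $\mathcal D$. By (A), $\nabla u_j\to\nabla u$ in $L^2$. By \eqref{eq:hessian} for $u_i-u_j$, the trace-free Hessians of the $u_j$ are Cauchy in $L^2$. They converge to $T$ as distributions, hence in $L^2$, and \eqref{eq:hessian} passes to the limit.
\end{proof}

For nonzero $u\in W^{1,2}(M)$, let $\lambda(u)=\|\nabla u\|^2/\|u\|^2$. If $u\in\mathcal D$ and $\lambda=\lambda(u)$, then $\Delta u+\lambda u$ is orthogonal to $u$ by (A), so
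\begin{equation}\label{eq:pythagoras}
	\|\Delta u\|^2=\lambda^2\|u\|^2+\|\Delta u+\lambda u\|^2 .
\end{equation}

\begin{lemma}\label{lem:positive}
If $u\in\mathcal D$ is smooth and positive and $\lambda=\lambda(u)$, then
\begin{equation*}
	\lambda(c+\lambda)\|u\|^2\le11\,\|\Delta u+\lambda u\|^2 .
\end{equation*}
\end{lemma}

\begin{proof}
Put $h=\Delta u+\lambda u$ and $y=|\nabla u|^2/u$. Then
\begin{align*}
	\dive(y\nabla u)
	&=\frac{2\nabla^2u(\nabla u,\nabla u)}u+y\Delta u-y^2\\
	&=\frac{2T(\nabla u,\nabla u)}u+\frac53yh-\frac53\lambda|\nabla u|^2-y^2 .
\end{align*}
As $T$ is trace-free, $|T(\nabla u,\nabla u)|\le\sqrt{2/3}\,|T||\nabla u|^2$. So the first term of the last line is at most $|T|^2+\frac23y^2$. The second is at most $\frac{25}6h^2+\frac16y^2$. Hence
\begin{equation}\label{eq:pointwise}
	\dive(y\nabla u)+\tfrac16y^2+\tfrac53\lambda|\nabla u|^2\le|T|^2+\tfrac{25}6h^2 .
\end{equation}
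Fix $p\in M$ and let $\eta=\min\{1,(2-d(p,\cdot)/r)_+\}$ for $r>0$. This function has compact support and $|\nabla\eta|\le1/r$, so
\begin{align*}
	\int_M\eta^2\bigl(\dive(y\nabla u)+\tfrac16y^2\bigr)
	&=\int_M\bigl(\tfrac16\eta^2y^2-2\eta y\langle\nabla\eta,\nabla u\rangle\bigr)\\
	&\ge-6r^{-2}\|\nabla u\|^2 .
\end{align*}
Multiplying \eqref{eq:pointwise} by $\eta^2$, integrating, and letting $r\to\infty$, we obtain
\begin{equation}\label{eq:lower}
	\tfrac53\lambda^2\|u\|^2\le\|T\|^2+\tfrac{25}6\|h\|^2 .
\end{equation}
By \eqref{eq:lower}, \eqref{eq:hessian} and \eqref{eq:pythagoras},
\begin{equation*}
	\bigl(c\lambda+\tfrac{10}3\lambda^2\bigr)\|u\|^2
	\le\tfrac73\|\Delta u\|^2+\tfrac{25}3\|h\|^2
	=\tfrac73\lambda^2\|u\|^2+\tfrac{32}3\|h\|^2 .
\end{equation*}
Since $\frac{32}3<11$, the lemma follows.
\end{proof}

\begin{remark}
Without the term $2\|T\|^2$, inequality \eqref{eq:hessian} would only assert a spectral gap, and a noncompact manifold can have one. With that term, Lemma~\ref{lem:positive} shows that a \emph{positive} function cannot be close to an eigenfunction with nonzero eigenvalue. The heat flow preserves positivity, so its Rayleigh quotient must keep falling at a definite rate. The next lemma makes this precise.
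\end{remark}

\begin{lemma}\label{lem:nash}
The volume of $M$ is finite. If $m$ is the volume measure normalized to have total mass one, then every nonnegative nonzero $f\in W^{1,2}(M)$ satisfies
\begin{equation}\label{eq:nash}
	\int_Mf^2\,dm\le\Bigl(1+\frac{\lambda(f)}c\Bigr)^{11}\Bigl(\int_Mf\,dm\Bigr)^2 .
\end{equation}
\end{lemma}

\begin{proof}
Let $u=e^{t\Delta}f$, and regard $N=\|u\|^2$ and $\lambda=\lambda(u)$ as functions of $t>0$. By (A) and (B), $N'=-2\lambda N$ and $(\lambda N)'=-2\|\Delta u\|^2$. So \eqref{eq:pythagoras} gives $\lambda'=-2\|\Delta u+\lambda u\|^2/N$, and Lemma~\ref{lem:positive} gives
\begin{equation*}
	\frac d{dt}\log\frac N{(c+\lambda)^{11}}
	=-2\lambda+\frac{22\,\|\Delta u+\lambda u\|^2}{(c+\lambda)N}\ge0 .
\end{equation*}
Comparing with the limit $t\to0$ and using $\lambda\ge0$, we find
\begin{equation*}
	\|e^{t\Delta}f\|^2\ge\bigl(1+\lambda(f)/c\bigr)^{-11}\|f\|^2\qquad(t>0).
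\end{equation*}
By (B), the projection of $f$ onto $\ker\Delta$ satisfies the same lower bound, and in particular is nonzero. By (A), the elements of $\ker\Delta$ are constant. Thus a nonzero constant lies in $L^2$, so $\Vol(M)<\infty$, and the projection is the constant $\int_Mf\,dm$. The lower bound, divided by $\Vol(M)$, is \eqref{eq:nash}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Fix $x\in M$ and let $f=e^{-d(x,\cdot)}$. Because the volume is finite, $f^q\in W^{1,2}(M)$ for every $q\ge1$, and $\lambda(f^q)\le q^2$. Applied to $f^q$, inequality \eqref{eq:nash} reads
\begin{equation*}
	\|f\|_{L^{2q}(m)}\le\bigl(1+q^2/c\bigr)^{11/(2q)}\|f\|_{L^q(m)} .
\end{equation*}
Iterate over $q=1,2,4,\dots$. Since $\|f\|_{L^q(m)}\to\sup f=1$, we get
\begin{equation*}
	1\le C\int_Me^{-d(x,z)}\,dm(z),\qquad
	C=\prod_{j\ge0}\bigl(1+4^j/c\bigr)^{11/2^{j+1}}<\infty .
\end{equation*}
The constant $C$ does not depend on $x$. If $M$ were noncompact, it would be unbounded by completeness. Along a sequence of points $x$ tending to infinity, the integral would then tend to $0$ by dominated convergence, which is impossible. Hence $M$ is compact, as required.
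\end{proof}

\end{document}
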